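\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Om}{\Omega}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\conv}{conv}

\title[Yamanouti sets and the Cheeger constant]{Yamanouti sets and complete systems of inequalities for the Cheeger constant of planar convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Yamanouti sets minimize the area of every inner parallel set, and hence maximize the Cheeger constant $h$, among planar convex bodies with the same minimal width $\omega$ and with no larger diameter $d$, or no larger perimeter $P$. This confirms two conjectures of Ftouhi, Masiello and Paoli and completes the Blaschke--Santal\'o diagrams of $(\omega,h,d)$ and $(\omega,h,P)$. We disprove their other two conjectures, which involve the circumradius $R$, and we determine a part of the lower boundary of the diagram of $(R,h,d)$.
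\end{abstract}
\maketitle

\section{Introduction}

Let $\K^2$ be the class of compact convex subsets of $\R^2$ with nonempty interior. The Cheeger constant of $\Om\in\K^2$ is
\[
h(\Om):=\inf\Big\{\frac{P(E)}{|E|}\ :\ E\subseteq\Om \text{ measurable},\ |E|>0\Big\}.
\]
We compare it with the area $|\cdot|$, the perimeter $P$, the inradius $r$, the circumradius $R$, the minimal width $\omega$ and the diameter $d$. The Blaschke--Santal\'o diagram of three such functionals is the set of values taken by two of them when the third is equal to $1$. Knowing the diagram amounts to knowing every inequality between the three.

Five diagrams involving $h$ have been determined. Ftouhi \cite{F1,F2} solved $(r,h,|\cdot|)$ and $(P,h,|\cdot|)$, and the main theorem of Ftouhi, Masiello and Paoli \cite{FMP} solves $(P,h,r)$, $(d,h,r)$ and $(R,h,r)$. For $(\omega,h,d)$ and $(\omega,h,P)$, the paper \cite{FMP} finds the lower boundary and the part of the upper boundary that corresponds to elongated sets. Its Conjectures 1 and 2 state that the missing parts are given by Yamanouti sets, a family joining the Reuleaux triangle to the equilateral triangle. Its Conjectures 3 and 4 propose extremal sets for $(R,h,d)$ and $(\omega,h,R)$.

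The two ends of the Yamanouti family are well understood. The Reuleaux triangle maximizes $h$ among sets of given constant width, by a theorem of Henrot and Lucardesi \cite{HL}; Bogosel \cite{B1} showed that it minimizes the perimeter and the area of all inner parallel sets. The equilateral triangle maximizes $h$ for given minimal width, as proved by Ftouhi, Lucardesi and Saracco \cite{FLS}; see \cite{B2,B3} for other proofs and other functionals. Qualitative properties of the diagram of $(d,h,|\cdot|)$ are obtained in \cite{Fa}. To our knowledge, none of the four conjectures had been settled.

To state the results, we denote by $\K^2_{\omega,d}$ the class of sets in $\K^2$ with minimal width $\omega$ and diameter $d$, and we define $\K^2_{\omega,P}$, $\K^2_{R,d}$ and $\K^2_{\omega,R}$ in the same way. The extremal sets are described in Section \ref{ext}. Our first theorem adds two diagrams to those solved in \cite{FMP}; they are written out in Proposition \ref{diagrams}.

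\begin{theorem}\label{th1}
The following results hold.
\begin{enumerate}[label=(\roman*)]
\item The maximum of $h$ in $\K^2_{\omega,d}$ is achieved by a Yamanouti set if $\sqrt3\,d\le2\omega$, and by a subequilateral triangle otherwise. The minimum is achieved by a symmetrical slice.
\item The maximum of $h$ in $\K^2_{\omega,P}$ is achieved by a Yamanouti set if $P\le2\sqrt3\,\omega$, and by a subequilateral triangle otherwise. The minimum is achieved by a stadium.
\end{enumerate}
In both classes $h$ takes every value between its minimum and its maximum.
\end{theorem}

The statements on triangles, slices and stadiums come from \cite{FMP}. Those on Yamanouti sets follow from a stronger result on the inner parallel sets $\Om_{-t}$.

\begin{theorem}\label{th2}
Let $Y$ be a Yamanouti set and let $\Om\in\K^2$ satisfy $\omega(\Om)=\omega(Y)$. If $d(\Om)\le d(Y)$, or if $P(\Om)\le P(Y)$, then
\begin{equation}\label{main}
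|\Om_{-t}|\ge|Y_{-t}|\qquad\text{for every }t\ge0 .
\end{equation}
In particular, $h(\Om)\le h(Y)$.
\end{theorem}

For $t=0$ these are the area inequalities of Sholander \cite{Sh} and of Kubota and Hemmi \cite{KH}. As in \cite{B1}, we obtain \eqref{main} by estimating the perimeter of $\Om_{-t}$ corner by corner, and we rely on intersections of congruent disks, for which see also M.~Bezdek \cite{Be}. For the diameter, these ideas combine with a concavity argument to give a short proof. The perimeter is harder, because it allows a diameter larger than $d(Y)$. There we show that either the circumradius is at most $R(Y)$, and an interpolation inequality applies, or the inradius is large enough to give the result directly.

The remaining two conjectures of \cite{FMP} are false. Conjecture 3 states that the nonagon of constant width minimizes $h$ in $\K^2_{R,d}$. Conjecture 4 states that $h$ is maximized in $\K^2_{\omega,R}$ by a Yamanouti set if $\frac32R\le\omega\le\sqrt3R$, and by the nonagon if $\omega\ge\sqrt3R$.

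\begin{theorem}\label{th3}
The following results hold.
\begin{enumerate}[label=(\roman*)]
\item Let $d/2<R<d/\sqrt3$. The nonagon of constant width does not minimize $h$ in $\K^2_{R,d}$. Let $I_{R,d}$ be the intersection of the disks of radius $d$ centered at the vertices of the triangle with circumradius $R$ and two sides of length $d$. Then $h\ge h(I_{R,d})$ on $\K^2_{R,d}$, and this bound is attained when $R/d$ is close enough to $1/\sqrt3$.
\item If $\omega/R$ is close enough to $\sqrt3$, on either side, then the set proposed in \cite[Conjecture 4]{FMP} does not maximize $h$ in $\K^2_{\omega,R}$.
\end{enumerate}
\end{theorem}

Section \ref{sec2} contains the preliminary lemmas and the extremal sets. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{sec3}, and Theorem \ref{th3} in Section \ref{sec4}. Section \ref{sec5} lists what remains open.

\section{Notations and Preliminaries}\label{sec2}

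We write $u(\theta)=(\cos\theta,\sin\theta)$, $p_\Om(\theta)=\max_{x\in\Om}x\cdot u(\theta)$ and $w_\Om(\theta)=p_\Om(\theta)+p_\Om(\theta+\pi)$. The closed disk of center $z$ and radius $\rho$ is $B_\rho(z)$, with $B_\rho=B_\rho(0)$, and $\Om_{-t}=\{x: B_t(x)\subseteq\Om\}$. A segment is regarded as a convex polygon with two sides. We set
\[
e(x):=\tan x-x,\qquad \Lambda_\rho(L):=2\rho\arcsin\frac{L}{2\rho},
\]
so that $\Lambda_\rho(L)$ is the length of the shorter arc of radius $\rho$ with chord $L$.

\subsection{Classical results and preliminary lemmas}
By Kawohl and Lachand-Robert \cite{KL}, $1/h(\Om)$ is the unique $t>0$ such that $|\Om_{-t}|=\pi t^2$, and $\Om_{-t}+B_t$ is then the Cheeger set of $\Om$. Hence \eqref{main} implies $h(\Om)\le h(Y)$. We also recall (see \cite{Sc}) that $P(\Om)=\int_0^\pi w_\Om$, that $t\mapsto P(\Om_{-t})$ is concave on $[0,r(\Om)]$, and that
\[
|\Om_{-t}|=\int_t^{r(\Om)}P(\Om_{-s})\,ds .
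\]

\begin{lemma}\label{arcs}
Let $Z\subseteq C\in\K^2$ be a convex polygon with sides of lengths $L_j$; consecutive sides may be collinear. Then $\partial C$ contains non-overlapping arcs $\Gamma_j$ whose chords have lengths at least $L_j$. If $Z$ and $C$ are symmetric about the origin, the arcs come in opposite pairs.
\end{lemma}
\begin{proof}
Over each side, erect the perpendicular half-strip pointing out of $Z$, and let $\Gamma_j$ be the arc through which it leaves $C$. The half-strips do not overlap, and $\Gamma_j$ projects onto the whole side.
\end{proof}

We shall apply this lemma to $Z$ and to $Z-Z$. The sides of $Z-Z$ are those of $Z$, each occurring twice.

\begin{lemma}\label{disks}
Let $\omega(\Om)=1$. Then $r(\Om)\ge1-R(\Om)$. Moreover, let $R(\Om)<\rho\le1$ and assume that $\sum_j\Lambda_\rho(L_j)\le M$ for every convex polygon contained in $\Om$, with sides $L_j$. Then
\[
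P(\Om_{-(1-\rho)})\ge2\pi\rho-M .
\]
\end{lemma}
\begin{proof}
If $|x-z|\le\rho$ for all $z\in\Om$, then $x\cdot u(\theta)\le\rho-p_\Om(\theta+\pi)\le p_\Om(\theta)-(1-\rho)$ for all $\theta$. Therefore
\[
\bigcap_{z\in\Om}B_\rho(z)\subseteq\Om_{-(1-\rho)},
\]
which gives the first claim. The left-hand side is a decreasing limit of intersections over finite sets $X\subset\Om$. The boundary of such an intersection consists of arcs of radius $\rho$. The center of an arc with outer normal $u$ minimizes $z\cdot u$ over $X$, so the successive centers are the vertices of a convex polygon. The arcs centered at the ends of a side $L_j$ meet with exterior angle $\Lambda_\rho(L_j)/\rho$. Thus the perimeter equals $2\pi\rho-\sum_j\Lambda_\rho(L_j)$, and we pass to the limit.
\end{proof}

A set of $\K^2$ is \emph{reduced} if all its proper compact convex subsets have smaller minimal width. Every $\Om\in\K^2$ contains a reduced set of the same minimal width, for instance a convex subset of least area among those of that width. The next lemma is due to Lassak \cite{La}; we include a proof.

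\begin{lemma}\label{reduced}
Let $\Om$ be reduced, with $\omega(\Om)=1$, and let $(\theta_0-\psi,\theta_0+\psi)$ be a connected component of $\{w_\Om>1\}$. Then $\psi<\pi/2$, all the directions in this interval have the same support point, and $w_\Om(\theta)=\sec\psi\,\cos(\theta-\theta_0)$ on it.
\end{lemma}
\begin{proof}
Put $\theta_\pm=\theta_0\pm\psi$. Since $\Om-\Om\supseteq B_1$ and $w_\Om(\theta_\pm)=1$, we can write $u(\theta_\pm)=a_\pm-b_\pm$, where $a_\pm$ and $b_\pm$ are support points in the directions $\theta_\pm$ and $\theta_\pm+\pi$. Let $A$ and $A'$ be the counterclockwise arcs of $\partial\Om$ from $a_-$ to $a_+$ and from $b_-$ to $b_+$.

Suppose that an extreme point $x$ lies in the relative interior of $A$. Remove an open disk of radius $\varepsilon$ about $x$ from $\Om$ and take the convex hull. This gives a proper subset $\Om_\varepsilon$, which tends to $\Om$ as $\varepsilon\to0$. For small $\varepsilon$, only the widths in $(\theta_-,\theta_+)$ can change, and they remain larger than $1$ on any given compact subinterval. If $x$ is not on the support line of normal $u(\theta_-)$, the widths near $\theta_-$ do not change. If it is, then the midpoint $x'$ of $[a_-,x]$ lies in $\Om_\varepsilon$, and $(x'-b_-)\cdot u(\theta)\ge1$ for $\theta>\theta_-$ close to $\theta_-$. The same holds near $\theta_+$. So $\omega(\Om_\varepsilon)=1$ for small $\varepsilon$, a contradiction.

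Hence $A$, and likewise $A'$, is a segment or a point, and in particular $\psi<\pi/2$. The boundary of $\Om-\Om$ between $u(\theta_-)$ and $u(\theta_+)$ is made of translates of $A$ and $-A'$. As it encloses $B_1$, these two segments are tangent to the unit circle at $u(\theta_\pm)$. The claims follow.
\end{proof}

We call these intervals, taken modulo $\pi$, the \emph{peaks} of $\Om$. If $\psi_j$ are their half-lengths and $\bar\psi$ is the largest one (zero if there is no peak), then
\begin{equation}\label{peaks}
P(\Om)=\pi+2\sum_je(\psi_j),\qquad d(\Om)=\sec\bar\psi .
\end{equation}

\subsection{Extremal sets and their properties}\label{ext}
A \emph{stadium} is the convex hull of two equal disks. A \emph{symmetrical slice} is the intersection of a disk with a strip having the same center. A \emph{subequilateral triangle} is an isosceles triangle whose apex angle is at most $\pi/3$.

\begin{theorem}[{\cite[Propositions 5.1 and 5.7]{FMP}}]\label{known}
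In $\K^2_{\omega,d}$, the Cheeger constant is minimized by the symmetrical slice and, if $2\omega\le\sqrt3\,d$, maximized by the subequilateral triangle. In $\K^2_{\omega,P}$, its minimum is $\frac2\omega+\frac{2\pi}{2P-\pi\omega}$, achieved by the stadium, and, if $P\ge2\sqrt3\,\omega$, it is maximized by the subequilateral triangle.
\end{theorem}

\begin{definition}
Let $0\le\ph\le\pi/6$ and take an equilateral triangle of side $d_\ph:=\sec\ph$. The set $Y_\ph$ is the convex hull of this triangle and of the three sectors of radius $1$ spanned by its angles. A \emph{Yamanouti set} is a set similar to some $Y_\ph$.
\end{definition}

The boundary of $Y_\ph$ consists of three arcs of radius $1$ and six tangent segments of length $\tan\ph$. It has three corners, of exterior angle $2b_\ph$, where $b_\ph:=\pi/6+\ph$. The set $Y_\ph$ has minimal width $1$, diameter $d_\ph$, circumradius $R_\ph:=d_\ph/\sqrt3$ and inradius $r_\ph:=1-R_\ph$, and
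\[
P(Y_\ph)=\pi+6e(\ph),\qquad |Y_\ph|=\frac\pi2+3e(\ph)-\frac{\sqrt3}2d_\ph^2 .
\]
The perimeter increases from $\pi$ to $2\sqrt3$. The area decreases, since its derivative is $\tan\ph\,\sec^2\ph\,(\frac32\sin2\ph-\sqrt3)$.

\begin{theorem}[\cite{Sh,KH}]\label{shol}
If $\omega(\Om)=1$ and $d(\Om)=d_\ph$ with $0\le\ph\le\pi/6$, then $|\Om|\ge|Y_\ph|$.
\end{theorem}

The segments disappear from the inner parallel sets of $Y=Y_\ph$ at the distance $t_\ph:=\tan\ph/\tan b_\ph\le r_\ph$. From then on, $Y_{-t}$ is the intersection of the disks of radius $\rho=1-t$ centered at the vertices. Thus
\begin{equation}\label{PY}
P(Y_{-t})=\begin{cases}P(Y)-t\,(2\pi+6e(b_\ph)),&0\le t\le t_\ph,\\ 2\pi\rho-3\Lambda_\rho(d_\ph),&t_\ph\le t\le r_\ph,\end{cases}
\end{equation}
and, with $\sigma=\frac\pi3-\arcsin\frac{d_\ph}{2\rho}$,
\begin{equation}\label{AY}
|Y_{-t}|=\begin{cases}|Y|-tP(Y)+t^2(\pi+3e(b_\ph)),&0\le t\le t_\ph,\\ \rho^2\big(3\sigma-3\sin\sigma\cos\sigma+\sqrt3\sin^2\sigma\big),&t_\ph\le t\le r_\ph.\end{cases}
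\end{equation}
Because the first expression in \eqref{PY} is affine in $t$, it will be enough to compare perimeters for $t\ge t_\ph$.

\begin{lemma}\label{compare}
Let $Y=Y_\ph$ and let $\Om\in\K^2$ satisfy
\begin{equation}\label{H}
r(\Om)\ge r_\ph,\qquad P(\Om_{-t})\ge P(Y_{-t})\quad\text{for }t_\ph\le t\le r_\ph .
\end{equation}
If $|\Om|\ge|Y|$, or if $P(\Om)\ge P(Y)$, then \eqref{main} holds.
\end{lemma}
\begin{proof}
Let $D(t)=|\Om_{-t}|-|Y_{-t}|$ and $G(t)=P(\Om_{-t})-P(Y_{-t})=-D'(t)$. We have $D(r_\ph)\ge0$. On $[0,t_\ph]$ the function $G$ is concave, and $G\ge0$ on $[t_\ph,r_\ph]$. So there is $t'\in[0,t_\ph]$ such that $G<0$ on $[0,t')$ and $G\ge0$ on $[t',r_\ph]$. It follows that $D\ge0$ on $[t',r_\ph]$ and $D\ge D(0)$ on $[0,t']$. If $P(\Om)\ge P(Y)$, then $t'=0$.
\end{proof}

\begin{definition}[\cite{HC}]
Let $1/2<R<1/\sqrt3$ and $\alpha=\pi/6-\arccos(\sqrt3R)\in(0,\pi/6)$. The \emph{nonagon of constant width} $N_R$ has width $1$ and has the symmetries of the triangle of its vertices $Ru(\pm\pi/3)$, $Ru(\pi)$. Its radius of curvature $p+p''$ equals $1$ on $[0,\alpha)$, $1/2$ on $(\alpha,\pi/3-\alpha)$ and $0$ on $(\pi/3-\alpha,\pi/3]$.
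\end{definition}

The set $N_R$ lies in $B_R$ and touches $\partial B_R$ only at its vertices. It tends to the Reuleaux triangle $Y_0$ as $R\to1/\sqrt3$.

\section{Proof of the main results}\label{sec3}
By scaling, we assume throughout this section that $\omega(\Om)=1$.

\subsection{The triplet $(\omega,h,d)$}
\begin{proposition}\label{propd}
If $d(\Om)\le d_\ph$, then \eqref{main} holds with $Y=Y_\ph$.
\end{proposition}
\begin{proof}
Jung's inequality $\sqrt3R\le d$ gives $R(\Om)\le R_\ph$, so that $r(\Om)\ge r_\ph$ by Lemma \ref{disks}. Let $R_\ph<\rho\le1$ and let $Z\subseteq\Om$ be a convex polygon with sides $L_j\le d_\ph$. Since $Z-Z\subseteq B_{d_\ph}$, Lemma \ref{arcs} gives
\[
\sum_j\Lambda_{d_\ph}(L_j)\le\pi d_\ph=3\Lambda_{d_\ph}(d_\ph).
\]
As $\rho\le d_\ph$, the ratio $\Lambda'_\rho/\Lambda'_{d_\ph}$ is nondecreasing, and so is $\Lambda_\rho/\Lambda_{d_\ph}$. Hence $\sum_j\Lambda_\rho(L_j)\le3\Lambda_\rho(d_\ph)$. Lemma \ref{disks} and \eqref{PY} now give \eqref{H}. Finally, $|\Om|\ge|Y_\ph|$ by Theorem \ref{shol} and the monotonicity of $|Y_\ph|$, so Lemma \ref{compare} applies.
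\end{proof}

\subsection{The triplet $(\omega,h,P)$}
\begin{proposition}\label{propP}
If $P(\Om)\le P(Y_\ph)$, then \eqref{main} holds with $Y=Y_\ph$.
\end{proposition}

The proof needs four lemmas. In all of them, $0<\ph\le\pi/6$ and
\[
P(\Om)=P(Y_\ph),\qquad \delta:=\frac\pi6-\ph,\qquad \kappa:=\sqrt3\tan\ph\in(0,1].
\]
We define a function $F$ on $[0,\infty)$ through the parametrization
\[
L=\frac{2\sin\gamma}{\cos\eta},\qquad F(L)=2\big(\kappa\gamma+e(\eta)\big),\qquad \eta=\arctan(\kappa\tan\gamma),\quad 0\le\gamma<\frac\pi2 .
\]
Differentiating, we find $F'(L)=\sin\eta/\sin\gamma$. In terms of $s=\tan^2\gamma$, this gives
\begin{equation}\label{q}
L^2=\frac{4s}{q(s)},\qquad F'(L)=\kappa\sqrt{q(s)},\qquad\text{where } q(s):=\frac{1+s}{1+\kappa^2s}.
\end{equation}
Thus $F$ is increasing and convex. The value $\gamma=\pi/6$ gives $\eta=\ph$, $L=d_\ph$ and $F(d_\ph)=\kappa\pi/3+2e(\ph)$.

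\begin{lemma}\label{polar}
Every convex polygon $Z\subseteq\Om$, with sides $L_j$, satisfies $\sum_jF(L_j)\le3F(d_\ph)$.
\end{lemma}
\begin{proof}
For an arc $\Gamma$ of a convex curve enclosing $B_1$, let $\ell$ be its length and $\sigma$ the angle under which it is seen from the origin. Then $\ell\ge\sigma$, so $m(\Gamma):=\ell-(1-\kappa)\sigma$ is nonnegative, and it is additive. The set $C=\Om-\Om$ contains $B_1$, and
\[
m(\partial C)=2P(\Om)-2\pi(1-\kappa)=6F(d_\ph).
\]
By Lemma \ref{arcs} applied to $Z-Z\subseteq C$, it suffices to prove that $m(\Gamma)\ge F(L)$ for every arc with $\sigma\le\pi$ and chord $L$.

First let $\sigma\le\pi/2$, let $a$ be an endpoint of $\Gamma$ and put $y=|a|\sin\sigma$. We claim that
\begin{equation}\label{half}
m(\Gamma)\ge\tfrac12F(2y).
\end{equation}
Let $\gamma,\eta$ be the parameters of $2y>0$. The function
\[
f(x)=\kappa x-\eta+\frac{y\sin\eta}{\sin x}
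\]
is convex on $(0,\pi)$, with $f'(\gamma)=0$ and $f(\gamma)=F(2y)/2$. If $\sigma\ge\eta$, the part of $\Gamma$ ending at $a$ and seen under the angle $\eta$ has length at least $|a|\sin\eta$. The rest has length at least $\sigma-\eta$, so $m(\Gamma)\ge f(\sigma)$. If $\sigma<\eta$, then $\ell\ge y$ gives $m(\Gamma)\ge y-(1-\kappa)\eta=f(\eta)$. This proves \eqref{half}.

Now let $\Gamma$ have endpoints $a,b$. If the triangle $0ab$ is not obtuse at $a$ or at $b$, we split $\Gamma$ by the ray from $0$ perpendicular to $[a,b]$. The two values of $y$ add up to $L$, so \eqref{half} and the convexity of $F$ give $m(\Gamma)\ge F(L)$. Otherwise $\sigma\le\arctan L\le2\arctan(L/2)$, because $|a|,|b|\ge1$. Then
\[
m(\Gamma)\ge2\Big(\frac L2-(1-\kappa)\arctan\frac L2\Big)\ge F(L),
\]
where we applied \eqref{half} to a segment of length $L/2$ tangent to $B_1$ at one of its ends.
\end{proof}

\begin{lemma}\label{interp}
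If $R(\Om)\le R_\ph$, then \eqref{H} holds.
\end{lemma}
\begin{proof}
Fix $\rho\in(R_\ph,1]$. We claim that there are $\lambda,\mu\ge0$ such that
\begin{equation}\label{cheb}
\Lambda_\rho\le\lambda\Lambda_{R_\ph}+\mu F\quad\text{on }[0,2R_\ph],\qquad\text{with equality at }d_\ph .
\end{equation}
This suffices. Indeed, for a convex polygon $Z\subseteq\Om$, Lemma \ref{arcs} gives $\sum_j\Lambda_{R_\ph}(L_j)\le2\pi R_\ph=3\Lambda_{R_\ph}(d_\ph)$. Together with Lemma \ref{polar} and \eqref{cheb}, this yields $\sum_j\Lambda_\rho(L_j)\le3\Lambda_\rho(d_\ph)$, and Lemma \ref{disks} applies.

To prove \eqref{cheb}, put $c=\rho^{-2}\ge1$ and $c_0=R_\ph^{-2}=9/(3+\kappa^2)\ge3-\kappa^2$, so that $c<c_0$. By \eqref{q}, for $L<2R_\ph$,
\[
y:=\kappa\frac{\Lambda_\rho'}{F'}=(q-cs)^{-1/2},\qquad y_0:=\kappa\frac{\Lambda_{R_\ph}'}{F'}=(q-c_0s)^{-1/2}.
\]
We have $0\le q'\le1-\kappa^2$ and $0\le-q''\le2\kappa^2$. Hence $y$ and $y_0$ increase strictly from the value $1$, and
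\begin{gather*}
\frac{dy}{dy_0}=\frac{c-q'}{c_0-q'}\Big(\frac{q-c_0s}{q-cs}\Big)^{3/2}\in(0,1),\\
\frac{d}{ds}\log\frac{dy}{dy_0}=(c_0-c)\left[\frac{-q''}{(c-q')(c_0-q')}-\frac{3(q-sq')}{2(q-cs)(q-c_0s)}\right].
\end{gather*}
The first fraction in the bracket is at most $1$, since $c-q'\ge\kappa^2$ and $c_0-q'\ge2$. The second is at least $3/2$, since $q-sq'\ge1$ and $0<q-c_0s\le q-cs\le1$. So $y$ is a strictly concave function of $y_0$.

Choose $\lambda,\mu$ so that $\Theta:=\lambda\Lambda_{R_\ph}+\mu F-\Lambda_\rho$ satisfies $\Theta(d_\ph)=\Theta'(d_\ph)=0$. This linear system is nonsingular because $\Lambda'_{R_\ph}/F'$ is strictly increasing. Now
\[
\kappa\,\Theta'/F'=\lambda y_0+\kappa\mu-y
\]
is a strictly convex function of $y_0$. It vanishes at $L=d_\ph$ and, by Rolle's theorem, at a point of $(0,d_\ph)$. Therefore $\Theta'$ is successively positive, negative and positive. As $\Theta(0)=\Theta(d_\ph)=0$, we get $\Theta\ge0$. Finally, $\lambda$ is the slope of a secant of $y_0\mapsto y$, so $0<\lambda<1$. Then $\Theta'(0)=\lambda+\kappa\mu-1>0$ gives $\mu>0$.
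\end{proof}

In the next two lemmas $\Om$ is reduced. By \eqref{peaks}, and since $e(x)/x^3$ is increasing,
\begin{equation}\label{budget}
\sum_je(\psi_j)=3e(\ph),\qquad \bar\psi\le\tfrac32\ph .
\end{equation}

\begin{lemma}\label{small}
If $\Om$ is reduced and $\bar\psi\le\pi/6+\delta$, then $R(\Om)\le R_\ph$.
\end{lemma}
\begin{proof}
We have $\bar\psi\le\min\{3\ph/2,\pi/3-\ph\}$, and the two bounds coincide at $\ph=2\pi/15$. The function $\cos(3\ph/2)/\cos\ph$ decreases and $\cos(\pi/3-\ph)/\cos\ph$ increases. Hence
\[
\frac{\cos\bar\psi}{\cos\ph}\ge\frac{\cos(\pi/5)}{\cos(2\pi/15)}>\frac{\sqrt3}2,\qquad\text{that is,}\qquad d(\Om)=\sec\bar\psi<2R_\ph .
\]
Suppose that $R(\Om)>R_\ph$. Then $\Om$ contains an acute triangle inscribed in its circumcircle. We shrink this triangle to one of circumradius $R_\ph$, with angles $A_i$ and sides $L_i=2R_\ph\sin A_i$. Define $\Phi$ on $[0,\pi/2]$ by $\Phi(A)=2e(\chi)$ if $2R_\ph\sin A=\sec\chi\ge1$, and $\Phi(A)=0$ otherwise. We show that $\sum_i\Phi(A_i)$ is both smaller than $3\Phi(\pi/3)=6e(\ph)$ and at least equal to it.

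\emph{Upper bound.} Consider a side of length $L_i=\sec\chi_i>1$. Its direction lies in a peak, of half-length $\psi>\chi_i$ because of the shrinking. Let $\sigma_i$ be the angle between this direction and the center of the peak. The width is $1$ at both ends of the peak, so $\sigma_i\le\psi-\chi_i\le\bar\psi-\chi_i$. Moreover,
\[
\sin(A_i-\chi_i)\le\sin A_i\cos\chi_i=\frac1{2R_\ph}<\cos\bar\psi ,
\]
which gives $\bar\psi-\chi_i<\pi/2-A_i$. If two such sides $L_i,L_j$ belonged to the same peak, the angle between them would be at most $\sigma_i+\sigma_j<\pi-A_i-A_j$, which is absurd. So they belong to different peaks. The longest side is at least $d_\ph>1$, and \eqref{budget} gives $\sum_i\Phi(A_i)<6e(\ph)$.

\emph{Lower bound.} For $L=2R_\ph\sin A\ge1$ we have
\[
\Phi'(A)=2\sqrt{4R_\ph^2+1-L^2-4R_\ph^2/L^2}.
\]
Thus, for angles $A'\le A$ with corresponding lengths $L'\le L$, we have $\Phi'(A')\le\Phi'(A)$ whenever $LL'\le2R_\ph$. Since $d_\ph^2\le2R_\ph$, the function $\Phi$ is convex on $[0,\pi/3]$. We claim that
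\begin{equation}\label{slope}
\Phi'(\pi/3-v/2)\le\Phi'(\pi/3+v)\qquad\text{for }0\le v\le\max_iA_i-\pi/3 .
\end{equation}
With $L=2R_\ph\sin(\pi/3+v)$, we have to check that $L\cos(\pi/6+v/2)\le1$. For $v\ge2\delta$ this follows from $L\le d(\Om)\le\sec(\pi/6+\delta)$. For $v\le2\delta$,
\[
\frac{L\cos(\frac\pi6+\frac v2)}{R_\ph}=\cos\Big(\frac\pi3-\frac v2\Big)+\cos\frac{3v}2\le\cos\Big(\frac\pi3-\frac v2\Big)+\cos\frac v2=\sqrt3\cos\Big(\frac\pi6-\frac v2\Big)\le\sqrt3\cos\ph=\frac1{R_\ph}.
\]
This proves \eqref{slope}. Put $\Psi(x)=\Phi(\pi/3)-\Phi(\pi/3-x)$. It is concave on $[0,\pi/3]$ and $\Psi(0)=0$, so it is subadditive. Integrating \eqref{slope}, we get
\[
\Phi(\pi/3+v)-\Phi(\pi/3)\ge2\Psi(v/2).
\]
If the angles are $\pi/3+v$, $\pi/3-x_1$, $\pi/3-x_2$ with $x_1,x_2\ge0$, we use $\Psi(x_1)+\Psi(x_2)\le2\Psi(v/2)$. If they are $\pi/3+v_1$, $\pi/3+v_2$, $\pi/3-v_1-v_2$ with $v_1,v_2\ge0$, we use $\Psi(v_1+v_2)\le2\Psi(v_1/2)+2\Psi(v_2/2)$. In both cases $\sum_i\Phi(A_i)\ge3\Phi(\pi/3)$, a contradiction.
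\end{proof}

\begin{lemma}\label{large}
If $\Om$ is reduced and $\bar\psi>\pi/6+\delta$, then $r(\Om)\ge1-R_\ph\cos\delta$, and \eqref{H} holds.
\end{lemma}
\begin{proof}
By \eqref{budget} we have $\pi/3-\ph<3\ph/2$, so $\delta<\pi/30$. Put $\rho=R_\ph\cos\delta\in(1/2,2/3]$ and suppose that $r:=r(\Om)<1-\rho$.

\emph{Step 1: the incircle.} Place the origin at the center of an incircle. This circle cannot touch a corner, so by Lemma \ref{reduced} the width is $1$ along each contact normal. As $r<1/2$, no two contact normals are opposite. Hence there are three of them, $n_1,n_2,n_3$ in cyclic order, such that the angles $2b_i$ from $n_i$ to $n_{i+1}$ satisfy $b_i<\pi/2$ and $\sum b_i=\pi$. Choose $z_i\in\Om$ with $z_i\cdot n_i=-(1-r)$, and let $\tau_i$ be the unit vector along $n_{i+1}-n_i$. Then
\[
\tau_i\sec b_i-\tau_{i-1}\sec b_{i-1}=-(\tan b_i+\tan b_{i-1})\,n_i .
\]
Taking the scalar product with $z_i$ and summing, we obtain
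\begin{equation}\label{triangle}
\sum_i(z_i-z_{i+1})\cdot\tau_i\,\sec b_i=2(1-r)\sum_i\tan b_i>2\pi\rho+2\rho\sum_ie(b_i).
\end{equation}
Modulo $\pi$, the $n_i$ divide the directions into three intervals of lengths $\pi-2b_i$, centered at the $\tau_i$. Every peak lies in one of them. Let $\chi_i$ be the largest half-length of a peak in the $i$-th interval, or $0$ if there is none. Then
\[
\chi_i\le\frac\pi2-b_i,\qquad (z_i-z_{i+1})\cdot\tau_i\le\sec\chi_i,\qquad \sum_ie(\chi_i)\le3e(\ph),\qquad\max_i\chi_i=\bar\psi .
\]
Therefore \eqref{triangle} gives
\begin{equation}\label{sumg}
2\pi\rho<\sum_ig(\chi_i),\qquad g(\chi):=\max_{0\le b\le\pi/2-\chi}\big[\sec\chi\sec b-2\rho\,e(b)\big].
\end{equation}

\emph{Step 2: the function $g$.} The derivative of the bracket with respect to $b$ has the sign of $\sec\chi-2\rho\sin b$. So the maximum is attained at $\sin b=\min\{\sec\chi/(2\rho),\cos\chi\}$. Define $\chi_*\le\pi/6$ by $2\rho\cos^2\chi_*=1$. Then $g(\chi)=\Lambda_\rho(\sec\chi)$ for $\chi\le\chi_*$, and $g'(\chi)=2J(\chi)\,e'(\chi)$ with
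\[
J(\chi)=\begin{cases}\frac12\Big[(1-\cos^2\chi)\Big(1-\dfrac{\sec^2\chi}{4\rho^2}\Big)\Big]^{-1/2},&0<\chi\le\chi_*,\\[2mm] \frac12\big(1+(2\rho-1)\cot^4\chi\big),&\chi_*\le\chi<\pi/2 .\end{cases}
\]
The function $J$ is continuous and decreasing, and $J(\chi_*)=\rho/(2\rho-1)\ge2$. Furthermore $\ph\le\chi_*$, because
\[
2\rho\cos^2\ph=\tfrac1{\sqrt3}\big(\cos\tfrac\pi6+\cos(\tfrac\pi6-2\delta)\big)\ge1 .
\]
Hence $J(\ph)\ge2$, while $J(\chi)\le\frac12+\frac16\cot^4\chi$ for $\chi\ge\pi/6$. The function $g-2J(\ph)e$ is thus maximal at $\ph$, and its value at $\bar\psi$ is below the maximum by at least
\[
\int_{\pi/6}^{\pi/6+\delta}\Big(3\tan^2\chi-\frac13\cot^2\chi\Big)\,d\chi\ge4\delta^2 .
\]
Indeed, the integrand vanishes at $\pi/6$, and its derivative satisfies
\[
6\tan\chi\sec^2\chi+\tfrac23\cot\chi\csc^2\chi\ge\frac{8}{\sin2\chi}\ge8
\]
by the inequality between arithmetic and geometric means. Consequently
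\[
\sum_ig(\chi_i)\le3g(\ph)-4\delta^2=6\rho b-4\delta^2,\qquad\text{where }\sin b=\frac{\sqrt3}{2\cos\delta}.
\]
Since $\delta<\pi/30$, we have $\cos b>\sqrt3/4$, and so
\[
6\rho\Big(b-\frac\pi3\Big)\le6\rho\,\frac{\sin b-\sqrt3/2}{\cos b}=\frac{3\sqrt3R_\ph(1-\cos\delta)}{\cos b}\le\frac{\sqrt3\,\delta^2}{\cos b}\le4\delta^2 .
\]
This contradicts \eqref{sumg}. We have proved that $r\ge1-R_\ph\cos\delta\ge r_\ph$.

\emph{Step 3: the perimeters.} The first expression in \eqref{PY} equals $P(Y_\ph)(1-t/t_0)$, where
\[
t_0=\frac{\delta+\tan\ph}{\delta+\tan b_\ph},\qquad 1-t_0=\frac{d_\ph}{2(\delta\cos b_\ph+\sin b_\ph)} .
\]
Since $\delta\cos\delta\le\sin\delta$, we have $\cos\delta\,(\delta\cos b_\ph+\sin b_\ph)\le\sin(b_\ph+\delta)=\sqrt3/2$. Hence $t_0\le1-R_\ph\cos\delta\le r$. The concavity of the perimeters of the inner parallel sets of $\Om$ and of $Y=Y_\ph$ now gives, for $0\le t\le r_\ph$,
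\[
P(\Om_{-t})\ge P(\Om)\Big(1-\frac tr\Big)\ge P(Y)\Big(1-\frac t{t_0}\Big)\ge P(Y_{-t}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{propP}]
Passing to a subset, we may assume that $\Om$ is reduced. Then $P(\Om)=P(Y_{\ph'})$ for some $\ph'\in[0,\ph]$. Proposition \ref{propd} gives $|(Y_{\ph'})_{-t}|\ge|(Y_\ph)_{-t}|$, so we may assume that $\ph'=\ph$. If $\ph=0$, then $\Om$ has constant width and Proposition \ref{propd} applies. If $\ph>0$, then \eqref{H} follows from Lemmas \ref{small} and \ref{interp} when $\bar\psi\le\pi/6+\delta$, and from Lemma \ref{large} otherwise. We conclude by Lemma \ref{compare}.
\end{proof}

Propositions \ref{propd} and \ref{propP} together are Theorem \ref{th2}.

\subsection{Explicit description of the Blaschke--Santal\'o diagrams}
Let $H(\ph):=h(Y_\ph)$, the inverse of the unique $t$ at which \eqref{AY} equals $\pi t^2$. Let $S_x$ be the symmetrical slice of minimal width $1$ and diameter $x$. Let $T_x$ and $T'_x$ be the subequilateral triangles of minimal width $1$ with diameter $x$ and with perimeter $x$, respectively. We set
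\[
U_1(x)=\begin{cases}H(\arccos\frac1x),&1\le x\le\frac2{\sqrt3},\\ h(T_x),&x\ge\frac2{\sqrt3},\end{cases}\qquad
U_2(x)=\begin{cases}H\big(e^{-1}(\frac{x-\pi}6)\big),&\pi\le x\le2\sqrt3,\\ h(T'_x),&x\ge2\sqrt3,\end{cases}
\]
where $e^{-1}$ is the inverse of the function $e$. The next statement completes the proof of Theorem \ref{th1}.

\begin{proposition}\label{diagrams}
We have
\begin{align*}
\{(d(\Om),h(\Om)):\Om\in\K^2,\ \omega(\Om)=1\}&=\{(x,y):x\ge1,\ h(S_x)\le y\le U_1(x)\},\\
\{(P(\Om),h(\Om)):\Om\in\K^2,\ \omega(\Om)=1\}&=\Big\{(x,y):x\ge\pi,\ 2+\frac{2\pi}{2x-\pi}\le y\le U_2(x)\Big\}.
\end{align*}
\end{proposition}
\begin{proof}
By Theorems \ref{th2} and \ref{known}, the bounds hold and are attained. To fill the region between them we use Minkowski combinations, as in \cite{FMP}. Rotate a minimizer $\Om_0$ and a maximizer $\Om_1$ so that both have width $1$ in the vertical direction. Then $\Om_s=(1-s)\Om_0+s\Om_1$ has minimal width $1$ for all $s\in[0,1]$. In the second diagram, $P(\Om_s)=x$ by linearity. In the first, $\Om_0=S_x$ and $d(\Om_s)\le x$. A diameter vector $v$ of $\Om_1$ has vertical component at most $1$ in absolute value, so $\pm v/2\in S_x$ when $S_x$ is centered at the origin. Hence $d(\Om_s)=x$. The continuity of $s\mapsto h(\Om_s)$ ends the proof.
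\end{proof}

\section{The remaining diagrams}\label{sec4}

\subsection{The triplet $(R,h,d)$}
\begin{proof}[Proof of Theorem \ref{th3}(i)]
Let $d=1$. We call a triple $V\subset\partial B_R$ \emph{admissible} if its central angles $\theta_1,\theta_2,\theta_3$, whose sum is $2\pi$, are at most $\bar\theta:=2\arcsin\frac1{2R}<\pi$. Let $I_V=\bigcap_{v\in V}B_1(v)$. For $\rho=1-t>R$, polar coordinates give
\[
|(I_V)_{-t}|=\Big|\bigcap_{v\in V}B_\rho(v)\Big|=\sum_{i=1}^3\int_0^{\theta_i/2}\Big(\sqrt{\rho^2-R^2\sin^2\sigma}-R\cos\sigma\Big)^2d\sigma .
\]
The integrand is strictly increasing, so this is a strictly convex symmetric function of the $\theta_i$. It is minimal only for the equilateral triple, and it is maximal for the angles $(\bar\theta,\bar\theta,2\pi-2\bar\theta)$, which give $I_{R,1}$. Therefore
\begin{equation}\label{IV}
h(I_{R,1})\le h(I_V)<h(I_{V_0})\qquad\text{if $V_0$ is equilateral and $V$ is not.}
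\end{equation}
After a translation, every $\Om\in\K^2_{R,1}$ contains an admissible triple $V$, and then $\Om\subseteq I_V$. This proves that $h(\Om)\ge h(I_{R,1})$.

Let $C_V$ be the Cheeger set of $I_V$. Suppose that
\begin{equation}\label{strict}
d(C_V)<1\qquad\text{and}\qquad C_V\subset\operatorname{int}B_R .
\end{equation}
Then $\Om_V:=\conv(C_V\cup V)$ belongs to $\K^2_{R,1}$, since $C_V$ touches $\partial I_V$. Also $h(\Om_V)=h(I_V)$, since $C_V\subseteq\Om_V\subseteq I_V$. Condition \eqref{strict} is stable under small changes of $R$ and $V$. It holds for the Reuleaux triangle, whose Cheeger set avoids the vertices. So the bound $h(I_{R,1})$ is attained for $R$ close to $1/\sqrt3$.

It remains to find a set in $\K^2_{R,1}$ with smaller Cheeger constant than $N=N_R$. Let $t=1/h(N)<1-R$ and $K=N_{-t}$. For $0\le\theta\le\pi/3-\alpha$, let $x(\theta)$ be the support point of $N$ in the direction $\theta$, translated by $-tu(\theta)$. This curve has radius of curvature at least $1/2-t>0$. It starts on the ray of angle $0$ and ends beyond the ray of angle $\pi/3$, which it crosses once, at a parameter $\theta_*<\pi/3-\alpha$.

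The arc $x([0,\theta_*])$ and its images under the symmetries of $N$ bound a convex set. On $(\theta_*,\pi/3]$ the support function of this set is $x(\theta_*)\cdot u(\theta)$. The difference $p_N(\theta)-t-x(\theta_*)\cdot u(\theta)$ is positive up to $\pi/3-\alpha$, by strict convexity of the curve. It increases afterwards, because the vertex $Ru(\pi/3)$ and $x(\theta_*)$ are on the same ray. Hence the set is $K$, and
\begin{equation}\label{pK}
p_K=p_N-t\ \text{ on }[0,\theta_*],\qquad p_K<p_N-t\ \text{ on }(\theta_*,\pi/3].
\end{equation}
Note that, by symmetry, $p_K$ and $p_N$ take the same values at $\theta+\pi$ as at $\pi/3-\theta$.

\emph{Case $\theta_*>\alpha$.} Let $\xi\ge0$ be a nonzero smooth function supported in the interval $(\alpha,\min\{\theta_*,\pi/3-\theta_*\})$. On this interval and on the opposite one, $N$ has radius of curvature $1/2$ and $p_N<R$. So, for small $\varepsilon>0$,
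\[
p_N(\theta)+\varepsilon\xi(\theta)-\varepsilon\xi(\theta-\pi)\qquad\text{and}\qquad p_K(\theta)+\varepsilon\xi(\theta)
\]
are the support functions of a set $N'\in\K^2_{R,1}$ and of a set $K'\supsetneq K$. By \eqref{pK}, $p_K<p_N-t$ on the opposite interval, so $K'\subseteq N'_{-t}$ for small $\varepsilon$. Thus $|N'_{-t}|>\pi t^2$, that is, $h(N')<h(N)$.

\emph{Case $\theta_*\le\alpha$.} Here $K=(I_{V_0})_{-t}$, where $V_0$ is the set of vertices of $N$. Hence $h(N)=h(I_{V_0})$ and $C_{V_0}=K+B_t$. Since $\theta_*<\pi/6$, the strict inequality in \eqref{pK} holds in at least one of any two opposite directions, and it holds in the directions of the vertices. So $V_0$ satisfies \eqref{strict}. Any non-equilateral triple $V$ close to $V_0$ is admissible and satisfies \eqref{strict}, and \eqref{IV} gives $h(\Om_V)<h(N)$.
\end{proof}

\subsection{The triplet $(\omega,h,R)$}
\begin{proof}[Proof of Theorem \ref{th3}(ii)]
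Let $\omega=1$. At $t=5/22$, formula \eqref{AY} gives $|(Y_0)_{-t}|>0.164>\pi t^2$, so $h(Y_0)<4.4$. Both conjectured families tend to $Y_0$ as $R\to1/\sqrt3$. It is therefore enough to find, for every $R$ near $1/\sqrt3$, a set in $\K^2_{1,R}$ with $h>4.4$.

For $a\in[0.079,0.08]$, put
\[
\beta=2\arctan a,\qquad q=\frac{2-\sqrt3\,a+a\tan\beta}{3+\sqrt3\tan\beta}.
\]
Let $Q_a$ be the convex hull of the points $(\pm a,q)$ and $M=(0,q-1)$ and of their images under the rotations by $\pm2\pi/3$. The value of $q$ is chosen so that $Q_a$ is a nonagon whose two sides at $M$ have outer normals $(\pm\sin\beta,-\cos\beta)$. Its vertical width is $1$, and
\[
\big(M-(-a,q)\big)\cdot(\sin\beta,-\cos\beta)=a\sin\beta+\cos\beta=1 .
\]
The minimal width of a polygon is attained along a normal to a side, so $\omega(Q_a)=1$ by symmetry. Moreover $R(Q_a)^2=q^2+a^2$. This is larger than $0.334$ at $a=0.079$ and smaller than $0.3332$ at $a=0.08$, so $R(Q_a)$ covers a neighborhood of $1/\sqrt3$.

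The six sides through $M$ and its images extend to a hexagon $X\supseteq Q_a$. It is circumscribed about the disk of radius $r=(1-q)\cos\beta$, and its area is $r^2T$, where $T=3\tan\beta+3\tan(\pi/3-\beta)$. Hence $|X_{-t}|=(r-t)^2T$ and
\[
h(Q_a)\ge h(X)=\frac{1+\sqrt{\pi/T}}{r}.
\]
On our interval, $0.1589<\tan\beta<0.1611$, $\cos\beta<0.9876$ and $q>0.5715$. It follows that $r<0.4232$ and $T<4.19$, and so $h(Q_a)>4.408$.
\end{proof}

\section{Conclusions and open problems}\label{sec5}
Conjectures 1 and 2 of \cite{FMP} hold in their whole range, and the diagrams of $(\omega,h,d)$ and $(\omega,h,P)$ are now complete. Conjectures 3 and 4 are false, but we have not completed the two corresponding diagrams.

For $(R,h,d)$, we know the minimum of $h$ only for $R/d$ close to $1/\sqrt3$, where it comes from an isosceles rather than an equilateral configuration. For $(\omega,h,R)$, we do not claim that the polygons $Q_a$ are optimal, and we do not know whether Yamanouti sets are maximizers when $\omega/R$ is close to $3/2$.

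\end{document}
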